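\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Turing and wave instabilities in hyperbolic reaction-diffusion systems with any number of species: The role of non-reciprocal kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inertia allows two reacting and diffusing species to undergo a wave instability. The known conditions for this are Routh--Hurwitz inequalities for a quartic, which mix the kinetics with every transport coefficient. We determine which stable kinetics admit the wave instability for an arbitrary number of species. When each species has its own inertia, friction and diffusivity, some choice of these coefficients gives a wave instability if and only if the Jacobian $J$ is non-reciprocal. This means that two species act on each other with opposite signs, or that some feedback loop has different gains in its two directions. Self-activation plays no role, and almost every stable Jacobian with three or more species qualifies. We prove that all such kinetics support small periodic travelling waves of the nonlinear equations. For two species with unit friction, the exact condition is $0<-J_{12}J_{21}<\max(J_{11}^2,J_{22}^2)$. We obtain a different exact condition for reaction-telegraph systems without self-activation, and reduce it to a linear matrix inequality for up to five species. Finally, cross-diffusion permits a wave instability for every stable Jacobian which is not a multiple of the identity.
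\end{abstract}

\section{Introduction}

Turing's observation that diffusion can destabilize a stable chemical equilibrium \cite{turing} underlies much of the theory of pattern formation. Fickian diffusion transmits disturbances at infinite speed, and a long-standing remedy is to give the dispersing species inertia, which makes the governing equations hyperbolic \cite{othmer,mendez}. Inertia also changes which patterns can form. In particular, it lets a uniform state of only two species lose stability to modes which oscillate in both space and time.

This wave instability was analysed by Zemskov and Horsthemke \cite{zh} for the system
\begin{equation}\label{zh}
\tau\frac{\pa^2u_j}{\pa t^2}+\frac{\pa u_j}{\pa t}=d_j\nabla^2u_j+f_j(\mathbf u),\qquad j=1,\dots,N,
\end{equation}
with $N=2$. Curr\`o and Valenti \cite{curro} treated a model with cross-diffusion. Carletti and Muolo \cite{cm} allowed unequal inertial times on networks, and found instabilities even when both species are self-inhibiting. Ritchie, Krause and Van Gorder \cite{rkv} then gave necessary and sufficient conditions for the Turing and wave instabilities of a general two-species system. These analyses rest on the Routh--Hurwitz criterion for a quartic. For $N$ species the polynomial has degree $2N$, and even for $N=2$ the resulting inequalities do not say directly which kinetics can produce waves.

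For parabolic systems with $N$ species, that question has been studied through the principal submatrices of the Jacobian \cite{cross,smm,wangli}, most recently for both instabilities by Villar-Sep\'ulveda and Champneys \cite{vc}. Villar-Sep\'ulveda, Champneys and Krause \cite{vck} showed how to design cross-diffusion matrices which produce either instability. They applied this to a slightly modified hyperbolic system, and noted that the construction extends to more species. We know of no necessary and sufficient condition on the kinetics for waves in hyperbolic systems with $N$ species.

Here we obtain such a condition. It involves only the signs of pairwise interactions and the gains of feedback loops. We describe the models in Sec.~\ref{secmodel}. In Sec.~\ref{sectheory} we derive the main classification (Theorem~\ref{main}), followed by exact conditions for unit friction and for reaction-telegraph systems. In Sec.~\ref{secpatterns} we show that the instability gives rise to nonlinear travelling waves, work through examples, and treat cross-diffusion. We discuss the results and their limits in Sec.~\ref{secdisc}, and collect our conclusions in Sec.~\ref{secconc}.

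\section{Hyperbolic reaction-diffusion systems with $N$ species}\label{secmodel}

The $N$-species version of the model in \cite{rkv} is
\begin{equation}\label{general}
T\frac{\pa^2\mathbf u}{\pa t^2}=\nabla\cdot\big(D(\mathbf u)\nabla\mathbf u\big)+\mathbf f\Big(\frac{\pa\mathbf u}{\pa t},\mathbf u\Big),\qquad T=\diag(\tau_1,\dots,\tau_N),\quad\tau_j>0.
\end{equation}
It is posed on a compact manifold $\Omega$, with no flux through any boundary. Let $\mathbf u^*$ be a uniform steady state. We write $D=D(\mathbf u^*)$, $J=\pa\mathbf f/\pa\mathbf u$ and $F=-\pa\mathbf f/\pa\dot{\mathbf u}$, with derivatives taken at $(0,\mathbf u^*)$. A matrix or polynomial is \emph{stable} if all its eigenvalues or roots have negative real part. We assume throughout that $J$ is stable.

Our main concern is with \emph{diagonal systems}, in which $T$, $F=\diag(\phi_j)$ and $D=\diag(d_j)$ are positive diagonal matrices. The basic example is
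\begin{equation}\label{diagonal}
\tau_j\frac{\pa^2u_j}{\pa t^2}+\phi_j\frac{\pa u_j}{\pa t}=d_j\nabla^2u_j+f_j(\mathbf u),\qquad j=1,\dots,N,
\end{equation}
where the species interact only through the reactions. The friction $\phi_j$ sets the time scale of species $j$. We refer to $F=I$ as \emph{unit friction}.

A second class comes from combining the mass balance $\pa_tu_j+\nabla\cdot\mathbf q_j=f_j(\mathbf u)$ with the Cattaneo law $\tau_j\pa_t\mathbf q_j+\mathbf q_j=-d_j\nabla u_j$. Eliminating the fluxes gives the \emph{reaction-telegraph system}
\begin{equation}\label{telegraph}
T\frac{\pa^2\mathbf u}{\pa t^2}+\big(I-T\mathbf f'(\mathbf u)\big)\frac{\pa\mathbf u}{\pa t}=D\nabla^2\mathbf u+\mathbf f(\mathbf u).
\end{equation}
Here $T$ and $D$ are positive diagonal and $F=I-TJ$. Non-diagonal $D$ is considered in Sec.~\ref{seccross}.

\section{Turing and wave instabilities}\label{sectheory}

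A perturbation $\mathbf v e^{\lambda t}\Psi(\mathbf x)$ with $\nabla^2\Psi=-\rho\Psi$ solves the linearization of \eqref{general}, for some $\mathbf v\ne0$, exactly when
\begin{equation}\label{P}
P(\lambda,\rho):=\det\big(\lambda^2T+\lambda F+\rho D-J\big)=0.
\end{equation}
We treat $\rho\ge0$ as continuous. Multiplying $D$ by a constant moves any given $\rho>0$ onto any chosen non-zero eigenvalue of $-\nabla^2$, so the instabilities below can be realized on every $\Omega$. We call $\rho$ \emph{unstable} if $P(\cdot,\rho)$ has a root with positive real part.

Following \cite{rkv}, we call a system \emph{feasible} if $P(\cdot,\rho)$ is stable at $\rho=0$ and for all sufficiently large $\rho$. A feasible system has a \emph{Turing instability} if $P(0,\rho)<0$ for some $\rho$. It has a \emph{wave instability} if $P(\cdot,\rho)$ has a non-real root with positive real part for some $\rho$.

A non-real root could arise merely from the collision of two real roots inside a Turing band, so we also use two stronger notions. A feasible system has a \emph{leading} wave instability if
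\begin{equation}\label{leading}
\text{some $\rho_1$ is unstable, and }P(0,\rho)>0\text{ for }0\le\rho\le\rho_1.
\end{equation}
In that case let $\rho_c\in(0,\rho_1)$ be the infimum of the unstable $\rho$. At $\rho_c$ no root is zero or has positive real part. The first unstable band therefore opens through roots $\pm i\omega_c$ with $\omega_c>0$, and there is indeed a wave instability. A wave instability is \emph{pure} if $P(\lambda,\rho)>0$ for all real $\lambda,\rho\ge0$, so that every growing mode oscillates. A pure wave instability is leading.

We first show that stability at large $\rho$ is automatic for diagonal systems. For these,
\begin{equation}\label{Z}
P=\det(Z-J),\qquad Z=\diag(z_j),\qquad z_j=\tau_j\lambda^2+\phi_j\lambda+\rho d_j.
\end{equation}
At a root we have $Z\mathbf v=J\mathbf v$, so $|z_j|\le\|J\|$ for some $j$. If $\re\lambda\ge0$, then $|\im z_j|\ge\phi_j|\im\lambda|$ and $\re z_j\ge\rho d_j-\tau_j(\im\lambda)^2$. Hence a root with $\re\lambda\ge0$ requires
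\begin{equation}\label{cutoff}
\rho\le\max_j\frac1{d_j}\Big(\|J\|+\frac{\tau_j\|J\|^2}{\phi_j^2}\Big).
\end{equation}

Next suppose that $T=\tau F$ for a scalar $\tau>0$. The roots of $P$ then solve $\tau\lambda^2+\lambda=\mu$, where $\mu$ runs over the eigenvalues of $F^{-1}(J-\rho D)$. Put $w=1+4\tau\mu$. The larger real part of the two solutions is $(\re\sqrt w-1)/(2\tau)$. This has the sign of $|w|+\re w-2$, and hence of $(\im w)^2+4\re w-4=16\tau h_\tau(\mu)$, where
\begin{equation}\label{h}
h_\tau(\mu)=\re\mu+\tau(\im\mu)^2.
\end{equation}
We thus have the familiar parabola test: $P(\cdot,\rho)$ is stable if $h_\tau<0$ at every such eigenvalue, and $\rho$ is unstable if $h_\tau>0$ at one of them.

We also need three standard facts. We write $M_S$ for the principal submatrix of $M$ on an index set $S$.
\begin{itemize}
\item[(M1)] Let $K$ be diagonal, zero on $S$ and positive elsewhere. As $\rho\to\infty$, $|S|$ eigenvalues of $M-\rho K$ tend to those of $M_S$ (see also \cite{vc}). Indeed, $\rho^{|S|-N}\det(\mu I-M+\rho K)$ tends locally uniformly to a non-zero multiple of $\det(\mu I-M_S)$. Here $M$ may be complex.
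\item[(M2)] If $M$ is real and stable and $D$ is close enough to $I$, then $M-\rho D$ is stable for all $\rho\ge0$. To see this, take $Q\succ0$ with $QM+M^{\mathsf T}Q\prec0$, and note that $QD+D^{\mathsf T}Q\succ0$.
\item[(M3)] If a real matrix $A$ has positive leading principal minors, then $G^{-1}A$ has real positive eigenvalues for some positive diagonal $G$. This is the Fisher--Fuller theorem \cite{ff}.
\end{itemize}

\subsection{Turing instability conditions}

The quantity $P(0,\rho)$ does not involve $T$ or $F$, so the Turing condition is the known parabolic one \cite{cross,wangli,vc}. We recall it for comparison. For diagonal $Z$,
\begin{equation}\label{minors}
\det(Z-J)=\sum_{S}\det(-J_S)\prod_{j\notin S}z_j,
\end{equation}
where the empty minor equals one. If no principal minor of $-J$ is negative, this is at least $\det(-J)>0$ whenever all $z_j\ge0$. There is then no Turing instability, and every wave instability of a diagonal system is pure.

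If instead $\det(-J_S)<0$, take $d_j=\delta$ on $S$ and $d_j=1/\delta$ elsewhere. Then $P(0,1)<0$ for small $\delta$. With $F=I$ and $T=\tau I$, the system is feasible for small $\tau$, by \eqref{cutoff} and \eqref{h}. Hence some diagonal system has a Turing instability exactly when $-J$ has a negative principal minor.

\subsection{Wave instability conditions}\label{secwave}

We call $J$ \emph{reciprocal} if
\begin{subequations}\label{rec}
\begin{align}
J_{ij}J_{ji}&\ge0&&\text{for all }i\ne j,\label{rec1}\\
J_{i_1i_2}J_{i_2i_3}\cdots J_{i_ki_1}&=J_{i_2i_1}J_{i_3i_2}\cdots J_{i_1i_k}&&\text{for all distinct }i_1,\dots,i_k,\ k\ge3,\label{rec2}
\end{align}
\end{subequations}
and \emph{non-reciprocal} otherwise. Condition \eqref{rec2} has the form of Kolmogorov's criterion for detailed balance \cite{kelly}. Neither condition involves the diagonal of $J$, and neither changes when the rows of $J$ are multiplied by positive constants. We show in four steps that \eqref{rec} is the only obstruction to a wave instability in a diagonal system.

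\paragraph{Step 1: Reciprocal kinetics exclude waves.}
Let $J$ be reciprocal, and draw an arc $i\to j$ when $i\ne j$ and $J_{ij}\ne0$. Within a strongly connected component every arc lies on a cycle. By \eqref{rec}, its reverse is also an arc, the ratio $J_{ij}/J_{ji}$ is positive, and these ratios have product one around each cycle. Multiplying them along a spanning tree gives weights $w_j>0$ with
\begin{equation}\label{weights}
w_iJ_{ij}=w_jJ_{ji}\quad\text{whenever $i$ and $j$ lie in the same component.}
\end{equation}
Conversely, \eqref{weights} implies \eqref{rec}, so reciprocity can be tested in $O(N^2)$ arithmetic operations.

The determinant \eqref{Z} factorizes over the components. At a root there are therefore a component $S$ and a vector $\mathbf v\ne0$ with $Z_S\mathbf v=J_S\mathbf v$. By \eqref{weights}, the sum $\sum_{j\in S}w_jz_j|v_j|^2$ is real, so
\begin{equation}\label{energy}
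\im\lambda\,\sum_{j\in S}w_j\,(2\tau_j\re\lambda+\phi_j)\,|v_j|^2=0.
\end{equation}
Every root with $\re\lambda\ge0$ is thus real. This is the classical energy argument for damped mechanical systems with potential forces \cite{kirillov}.

\paragraph{Step 2: Non-reciprocity produces complex eigenvalues.}
Now let $J$ be non-reciprocal. We show, without using its stability, that
\begin{equation}\label{shift}
J-X\text{ has a non-real eigenvalue for some real diagonal }X.
\end{equation}
This matrix statement is close to results of Hershkowitz, Mehrmann and Schneider on diagonal shifts \cite{hms}, and of Al Ahmadieh and Vinzant on real stable determinants \cite{av}. We give a direct proof.

Let $E=\{p,q\}$ be a pair of indices, with complement $R$. Whenever $Z_R-J_R$ is invertible,
\begin{equation}\label{schur}
\det(Z-J)=\det(Z_R-J_R)\det(Z_E-\hat J),\qquad\hat J=J_E+J_{ER}(Z_R-J_R)^{-1}J_{RE}.
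\end{equation}
We first find $E$ and a real $Z_R$ for which
\begin{equation}\label{opposite}
\hat J_{pq}\hat J_{qp}<0.
\end{equation}
It suffices to do this for a principal submatrix of $J$, since sending the other $z_j$ to infinity removes their contribution to $\hat J$. If \eqref{rec1} fails, the offending $2\times2$ submatrix will do.

Otherwise, take a shortest cycle which violates \eqref{rec2}. Label it $1\to2\to\dots\to k\to1$, in a direction for which its product is non-zero. Suppose that $J_{ab}\ne0$ for two distinct, non-adjacent vertices of this cycle. The arc $a\to b$, followed by the path along the cycle from $b$ to $a$, is a shorter cycle with non-zero product. It satisfies \eqref{rec2}, so $J_{ba}\ne0$. The arc $b\to a$ and the path from $a$ to $b$ form a second shorter cycle. Multiplying the identities \eqref{rec2} for these two cycles and cancelling $J_{ab}J_{ba}$ gives \eqref{rec2} for the original cycle, a contradiction. The cycle therefore has no chords.

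Restrict $J$ to $\{1,\dots,k\}$ and take $E=\{1,k\}$. The matrix $Z_R-J_R$ is tridiagonal. Its determinant is affine in $z_2$, with non-zero slope if the other entries of $Z_R$ are large, so it can be set equal to $1/s$ for any real $s\ne0$. The corner entries of its inverse give
\begin{equation}
\hat J_{1k}=J_{1k}+s\,J_{12}J_{23}\cdots J_{k-1,k},\qquad
\hat J_{k1}=J_{k1}+s\,J_{21}J_{32}\cdots J_{k,k-1}.
\end{equation}
The failure of \eqref{rec2} says exactly that these two affine functions of $s$ are linearly independent. One of them then has a simple zero at which the other does not vanish. Their product is negative on an interval, which proves \eqref{opposite}.

Return to the full matrix, add $i\epsilon$ to each entry of $Z_R$, and recompute $\hat J$. Using the principal square root, put
\begin{equation}
z_p=\hat J_{pp}+i\sqrt{-\hat J_{pq}\hat J_{qp}},\qquad z_q=\hat J_{qq}+i\sqrt{-\hat J_{pq}\hat J_{qp}}.
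\end{equation}
Then $\det(Z-J)=0$ by \eqref{schur}. For small $\epsilon>0$ we have $Z=X_0+iY$, with $X_0$ real diagonal and $Y$ positive diagonal.

We finish with a homotopy argument of G\aa rding \cite{garding}. Suppose that \eqref{shift} is false, and let $L(t)=Y^{-1}(J-X_0-itI)$. For $t>0$ this matrix has no real eigenvalue $x$, since $J-X_0-xY$ would then have the eigenvalue $it$. For large $t$ its eigenvalues lie in the open lower half-plane, because $L(t)/t\to-iY^{-1}$. They therefore stay there for all $t>0$. But $L(0)$ has the eigenvalue $i$, which contradicts continuity. This proves \eqref{shift}.

\paragraph{Step 3: Kinetics which can be rescaled to a node.}
The complex eigenvalue must now be made to grow while the uniform mode stays stable. Suppose first that
\begin{equation}\label{node}
M=G^{-1}J\text{ has only real negative eigenvalues, for some positive diagonal }G.
\end{equation}
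The matrix $M$ is non-reciprocal, so by Step 2 some $M-X$ has a non-real eigenvalue $\nu$. Choose $r>0$ so large that $I+X/r$ is positive and that $M-\rho(I+X/r)$ is stable for all $\rho\ge0$, as (M2) allows. Set
\begin{equation}\label{design}
F=G,\qquad D=G\Big(I+\frac Xr\Big),\qquad T=\tau G,\qquad\tau>\frac{r-\re\nu}{(\im\nu)^2}.
\end{equation}
At $\rho=0$ the eigenvalues in the test \eqref{h} are real and negative, so the uniform mode is stable for every $\tau$. By \eqref{cutoff} the system is feasible. At $\rho=r$ one eigenvalue is $\nu-r$, and $h_\tau(\nu-r)>0$, so this $\rho$ is unstable. A real root $\lambda\ge0$ would give the stable matrix $M-\rho(I+X/r)$ the eigenvalue $\tau\lambda^2+\lambda\ge0$, which is impossible. Hence \eqref{design} gives a pure wave instability.

\paragraph{Step 4: All remaining kinetics.}
Suppose that \eqref{node} fails. If a submatrix $J_S$ is stable, the coefficient of $\mu$ in $\det(\mu I-J_S)$ is positive. This coefficient is the sum of the principal minors of $-J_S$ of order $|S|-1$, so one of those minors is positive. Starting from $S_N=\{1,\dots,N\}$, we can therefore delete one index at a time, keeping $\det(-J_{S_k})>0$, for as long as the current submatrix is stable.

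If every submatrix met in this way were stable, then after relabelling $-J$ would have positive leading principal minors, and (M3) would give \eqref{node}. So the process yields sets $S_m\subset\dots\subset S_N$, with $|S_k|=k$, such that
\begin{equation}\label{chain}
\det(-J_{S_k})>0\quad(m\le k\le N),\qquad J_{S_m}\text{ is not stable}.
\end{equation}
Relabel so that $S_k=\{1,\dots,k\}$, and let $B$ be the Schur complement of $-J_{S_m}$ in $-J$. Its leading principal minors are $\det(-J_{S_k})/\det(-J_{S_m})>0$. By (M3) there is a positive diagonal $K_0$ such that $K_0^{-1}B$ has positive eigenvalues. With $K=0_m\oplus K_0$,
\begin{equation}\label{noturing}
\det(\rho K-J)=\det(-J_{S_m})\det(\rho K_0+B)>0\qquad\text{for all }\rho\ge0.
\end{equation}

Take $F=I$ and $T=\tau I$, with $\tau>0$ so small that $h_\tau<0$ at each eigenvalue of $J$. By \eqref{chain}, $J_{S_m}$ has an eigenvalue $\mu\ne0$ with $\re\mu\ge0$. It satisfies $h_\tau(\mu)>0$, even if it is purely imaginary. By (M1), $h_\tau>0$ at some eigenvalue of $J-\rho_1K$ for a large $\rho_1$. Now let $D=K+\delta I$. For small $\delta>0$ this inequality persists, and so does \eqref{noturing} on the compact interval $[0,\rho_1]$. The system is feasible and satisfies \eqref{leading}.

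Together, these steps prove our main result.

\begin{theorem}\label{main}
Let $J$ be a real stable $N\times N$ matrix. The following are equivalent.
\begin{itemize}
\item[(a)] $J$ is non-reciprocal.
\item[(b)] Some positive diagonal $T,F,D$ give a wave instability.
\item[(c)] Some positive diagonal $T,F,D$, with $T$ proportional to $F$, give a leading wave instability.
\end{itemize}
The instability in (c) can be made pure if \eqref{node} holds, or if $-J$ has no negative principal minor. If $J$ is reciprocal, then no diagonal system, feasible or not, has a non-real root with $\re\lambda\ge0$.
\end{theorem}

For $N\ge3$, a reciprocal matrix satisfies the polynomial equation $J_{12}J_{23}J_{31}=J_{21}J_{32}J_{13}$. Almost every stable Jacobian with three or more species therefore admits a wave instability.

\subsection{The unit-friction limit}

The friction in Theorem~\ref{main} is ours to choose, whereas many models fix $F=I$. If $\mathbf u^*$ is a node, meaning that $J$ has real eigenvalues, nothing is lost: we take $G=I$ in \eqref{design} and obtain a system of the form \eqref{zh}. At a focus, however, too much inertia can destabilize the uniform mode, and non-reciprocity need not suffice. We determine the exact restriction for $N=2$.

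Put $a=-J_{11}$, $b=-J_{22}$, $c=-J_{12}J_{21}$, $A=a+\rho d_1$ and $B=b+\rho d_2$. Then
\[
P=(\tau_1\lambda^2+\lambda+A)(\tau_2\lambda^2+\lambda+B)+c=\beta_0\lambda^4+\beta_1\lambda^3+\beta_2\lambda^2+\beta_3\lambda+\beta_4,
\]
where $\beta_0=\tau_1\tau_2$, $\beta_1=\tau_1+\tau_2$ and $\beta_3=A+B$ are positive. With $\sigma=1/(\tau_1+\tau_2)$ and $\theta=\sigma\tau_2$, the Hurwitz determinants used in \cite{rkv} become
\begin{equation}
\Delta_2=\beta_1\beta_2-\beta_0\beta_3=\tau_1+\tau_2+\tau_1^2B+\tau_2^2A,\qquad
\Delta_2\beta_3-\beta_1^2\beta_4=\frac{H(\rho)}{\sigma^2},
\end{equation}
where
\begin{equation}
H(\rho)=\sigma(A+B)+y^2-c,\qquad y=(1-\theta)B-\theta A.
\end{equation}
Since $\beta_4=\det J>0$ at $\rho=0$, feasibility is equivalent to $H(0)>0$. It implies $\Delta_2>0$ for all $\rho$. By the Routh--Hurwitz count, at most one root has positive real part where $H\ge0$, and such a root is real. Where $H<0$, all the $\beta_k$ are positive and there is an unstable non-real pair. A wave instability thus occurs exactly when $H(0)>0$ and $H(\rho)<0$ for some $\rho>0$.

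Suppose that it does. Then $c>0$. Write $y_0=y(0)$ and $t_0=a+b>0$. As $H$ is convex,
\[
0>H'(0)=d_1(\sigma-2\theta y_0)+d_2\big(\sigma+2(1-\theta)y_0\big).
\]
If $\sigma<2\theta y_0$, then $H(0)>0$ gives $c<\sigma t_0+y_0^2<(y_0+\theta t_0)^2=b^2$. Otherwise $\sigma<-2(1-\theta)y_0$, and in the same way $c<(y_0-(1-\theta)t_0)^2=a^2$.

Conversely, let $0<c<\max(a^2,b^2)$, and label the species so that $b\ge|a|$. Choose $\theta>0$ so small that $y_0=b-\theta t_0>\sqrt c$. Then $H(0)>0$ for every $\sigma>0$. Choose $d_1/d_2$ so large that $\theta d_1>(1-\theta)d_2$ and $bd_1+ad_2>0$. Then $y$ vanishes at some $\rho>0$, and $H<0$ there once $\sigma$ is small. All the $\beta_k$ are positive for all $\rho\ge0$, so the instability is pure. We have proved the following.

\begin{theorem}\label{unit}
Let $J$ be stable and let $F=I$.
\begin{itemize}
\item[(a)] For any $N$, if $J$ has real eigenvalues, then \eqref{zh} has a wave instability for some $\tau$ and $d_j$ if and only if $J$ is non-reciprocal. The ratios $d_i/d_j$ can be taken arbitrarily close to one.
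\item[(b)] For $N=2$, some $\tau_1,\tau_2,d_1,d_2>0$ give a wave instability if and only if
\begin{equation}\label{two}
0<-J_{12}J_{21}<\max\big(J_{11}^2,J_{22}^2\big).
\end{equation}
\end{itemize}
In both cases the instability can be made pure.
\end{theorem}

\subsection{Reaction-telegraph systems}\label{sectele}

For \eqref{telegraph}, the matrix in \eqref{P} is $(I+\lambda T)(\lambda I-J)+\rho D$. The uniform mode is therefore stable for every $T$, and for $\re\lambda\ge0$ we have
\begin{equation}\label{Ztele}
P=\det(I+\lambda T)\det(Z-J),\qquad z_j=\lambda+\frac{\rho d_j}{1+\tau_j\lambda}.
\end{equation}
To handle large $\rho$, let $C=\diag(c_j)$ contain the speeds $c_j=\sqrt{d_j/\tau_j}$. In the variables $(\sqrt\rho\,C\mathbf v,\lambda\mathbf v)$, the roots of $P$ are the eigenvalues of
\[
\sqrt\rho\begin{pmatrix}0&C\\-C&0\end{pmatrix}+\begin{pmatrix}0&0\\\rho^{-1/2}T^{-1}JC^{-1}&-T^{-1}F\end{pmatrix}.
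\]
If the speeds are distinct, the first matrix has simple eigenvalues, with eigenvectors $(\mathbf e_j,\pm i\mathbf e_j)$. First-order perturbation theory gives
\begin{equation}\label{high}
\lambda=\pm ic_j\sqrt\rho-\frac{1-\tau_jJ_{jj}}{2\tau_j}+O(\rho^{-1/2}).
\end{equation}
Distinct speeds and $\tau_jJ_{jj}<1$ for all $j$ thus ensure feasibility.

When $\tau_jJ_{jj}<1$, waves require at least three species. To see this, let $N=2$, $\re\lambda\ge0$ and $\im\lambda>0$. A root requires $\zeta_1\zeta_2=J_{12}J_{21}$, where $\zeta_j=z_j-J_{jj}$. For real $p,q$ with $p+q>0$, the product $(\lambda+p)(\lambda+q)$ has positive imaginary part, so the arguments of its factors sum to less than $\pi$. The angles $\alpha_j=\arg(\lambda-J_{jj})\in(0,\pi)$ and $\gamma_j=\arg(\lambda+1/\tau_j)\in(0,\pi/2)$ therefore satisfy $\alpha_j+\gamma_j<\pi$ and $\alpha_1+\alpha_2<\pi$. Hence $\zeta_j$ is non-zero, with argument in $[-\gamma_j,\alpha_j]$, and $\zeta_1\zeta_2\notin(-\infty,0]$. This rules out $J_{12}J_{21}\le0$. If $J_{12}J_{21}>0$, stability forces $J_{11},J_{22}<0$, and $|\zeta_1\zeta_2|\ge J_{11}J_{22}>J_{12}J_{21}$. There is no such root in either case.

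Now let $N$ be arbitrary, and assume that there is no self-activation, so that $J_{jj}\le0$ for all $j$. By \eqref{Ztele}, any root with $\re\lambda>0$ implies that
\begin{equation}\label{hpp}
\det(Z-J)=0\text{ for some complex diagonal $Z$ with all }\re z_j>0.
\end{equation}
In the language of \cite{cosw}, the polynomial \eqref{minors} then lacks the half-plane property.

Conversely, let $z_j=x_j+iy_j$ satisfy \eqref{hpp}. Take $\lambda=\eta+i\omega$ with $0<2\eta<\min_jx_j$, and define
\begin{equation}
\frac1{\tau_j}=\frac{\omega(x_j-\eta)}{\omega-y_j}-\eta,\qquad
\frac{d_j}{\tau_j}=\Big(\frac1{\tau_j}+\eta\Big)(x_j-\eta)+\omega(\omega-y_j).
\end{equation}
Both quantities are positive for large $\omega$. Direct multiplication gives $(1+\tau_j\lambda)(z_j-\lambda)=d_j$, so $P(\lambda,1)=0$. A small change of $D$ makes the speeds distinct and keeps a non-real root in the right half-plane. By \eqref{high}, this system has a wave instability.

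Condition \eqref{hpp} is related to a convex test. A real matrix $M$ is \emph{diagonally stable} if $WM+M^{\mathsf T}W\prec0$ for some positive diagonal $W$. Suppose that $Z\mathbf v=J\mathbf v$, with $\mathbf v\ne0$ and all $\re z_j>\kappa>0$. Then $\re\,\mathbf v^*W(J-\kappa I)\mathbf v>0$ for every such $W$. So \eqref{hpp} implies that
\begin{equation}\label{lmi}
J-\kappa I\text{ is not diagonally stable for some }\kappa>0.
\end{equation}

For $N\le5$ the converse follows from a rank reduction which Troeng \cite{troeng} used for structured singular values. Suppose that $J-2\kappa I$ is not diagonally stable. By the theorem of the alternative in \cite{bbp}, there is a real non-zero $\Sigma\succeq0$ such that $(J-2\kappa I)\Sigma$ has non-negative diagonal. The numbers $\xi_j=((J-\kappa I)\Sigma)_{jj}\ge\kappa\Sigma_{jj}$ are then non-negative and not all zero. If $N$ linear equations have a real positive semidefinite solution, they have one whose rank $r$ satisfies $r(r+1)/2\le N$ \cite{barvinok}. For $N\le5$ we may therefore keep the $\xi_j$ and take $\Sigma$ of rank at most two, that is, $\Sigma=\re(\mathbf v\mathbf v^*)$ with $\mathbf v\ne0$.

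On the support $S$ of $\mathbf v$, put $\chi_j=((J-\kappa I)\mathbf v)_j/v_j$. Then $\re\chi_j=\xi_j/|v_j|^2\ge0$, and $J_S-\diag(\chi_j)$ has the eigenvalue $\kappa$. Take $\chi_j$ large and positive off $S$. By (M1), $J-\diag(\chi_j)$ has an eigenvalue $\mu$ with $\re\mu>0$, and $z_j=\chi_j+\mu$ satisfies \eqref{hpp}.

The condition is explicit when $N=3$ and all principal minors of $-J$ are positive (compare the $3\times3$ test for diagonal stability in \cite{cross}). Let $a_j=-J_{jj}$, let $m_j$ be the $2\times2$ principal minor which omits $j$, and put
\begin{equation}\label{s}
s_0=\sqrt{\det(-J)},\qquad s_j=\sqrt{a_jm_j}\quad(j=1,2,3).
\end{equation}
Then $\det(Z-J)=p_0z_3+p_1$, where
\[
p_0=z_1z_2+a_2z_1+a_1z_2+m_3,\qquad p_1=a_3z_1z_2+m_1z_1+m_2z_2+s_0^2.
\]
A $2\times2$ matrix with negative diagonal and positive determinant is diagonally stable \cite{cross}. Hence $(Z-J)_{\{1,2\}}$ has a bounded inverse for $\re z_1,\re z_2\ge0$, and the Schur complement $p_1/p_0$ is bounded and analytic there. Condition \eqref{hpp} says that its real part is negative somewhere. By the maximum principle in each variable, it is enough to look at $z_1=iy_1$, $z_2=iy_2$, where
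\[
\re(p_1\bar p_0)=s_0^2m_3+a_3y_1^2y_2^2+a_2m_1y_1^2+a_1m_2y_2^2+(s_1^2+s_2^2-s_3^2-s_0^2)\,y_1y_2.
\]
The first four terms sum to at least $2(s_0s_3+s_1s_2)|y_1y_2|$, and equality is attained with either sign of $y_1y_2$. So \eqref{hpp} holds exactly when $|s_1^2+s_2^2-s_3^2-s_0^2|>2(s_0s_3+s_1s_2)$. This means that $|s_1-s_2|>s_0+s_3$ or $|s_0-s_3|>s_1+s_2$.

\begin{theorem}\label{tele}
Let $J$ be stable, with $J_{jj}\le0$ for all $j$. If \eqref{hpp} holds, then \eqref{telegraph} has a wave instability for some positive diagonal $T$ and $D$. If \eqref{hpp} fails, no choice gives a root with $\re\lambda>0$. For $N\le5$, \eqref{hpp} is equivalent to \eqref{lmi}. For $N=3$, when $-J$ has positive principal minors, it holds exactly when one of $s_0,s_1,s_2,s_3$ exceeds the sum of the other three.
\end{theorem}

By \eqref{minors} and \eqref{Ztele}, these instabilities are pure whenever $-J$ has no negative principal minor.

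\section{Pattern formation under the wave instability}\label{secpatterns}

\subsection{Travelling waves of the nonlinear system}

We now show that the instability in Theorem~\ref{main} produces exact wave solutions of \eqref{diagonal} on the line, for any $C^2$ kinetics. We use the Hopf bifurcation theorem in the following form, which needs neither simple roots nor non-resonance \cite{egkw,wu}.
\begin{quote}
Let $\mathbf y'=\mathbf g(\mathbf y,s)$ be $C^2$, with $\mathbf g(0,s)=0$, and let $q(\lambda,s)$ be the characteristic polynomial of its linearization. Suppose that $q(0,s_c)\ne0$, that $q(i\omega_c,s_c)=0$ with $\omega_c>0$, and that there are no imaginary roots for other $s$ near $s_c$. Suppose also that the number of roots near $i\omega_c$ with positive real part differs on the two sides of $s_c$. Then there are non-constant periodic solutions $\mathbf y_n$ at parameters $s_n\to s_c$, with $\max|\mathbf y_n|\to0$ and with periods, not necessarily minimal, tending to $2\pi/\omega_c$.
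\end{quote}

Take a diagonal system with a leading wave instability. The resultant in $\lambda$ of $P(\lambda,\rho)$ and $P(-\lambda,\rho)$ is a polynomial in $\rho$ which does not vanish at $\rho=0$. There are therefore only finitely many real pairs $(\rho,\omega)$ with $P(i\omega,\rho)=0$. We may thus choose $\omega_c>0$ so that the number of unstable roots near $i\omega_c$ changes from zero to a positive constant as $\rho$ passes $\rho_c$.

A travelling wave $\mathbf u=\mathbf U(t+\sqrt s\,x)$ satisfies
\begin{equation}\label{profile}
(T-sD)\mathbf U''+F\mathbf U'=\mathbf f(\mathbf U).
\end{equation}
Put $s_c=\rho_c/\omega_c^2$, and assume for now that $T-s_cD$ is invertible. Near $s_c$, \eqref{profile} is a first-order system for $(\mathbf U-\mathbf u^*,\mathbf U')$, with
\[
q(\lambda,s)=\frac{P(\lambda,-s\lambda^2)}{\det(T-sD)}.
\]
Thus $q(0,s)\ne0$, and imaginary roots occur for only finitely many $s$.

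By the argument principle on a small right half-disc at $i\omega_c$, the change in the number of unstable roots of $q$ is, up to sign, the winding number of $(s,\omega)\mapsto q(i\omega,s)$ around $(s_c,\omega_c)$. The same holds for $(\rho,\omega)\mapsto P(i\omega,\rho)$ around $(\rho_c,\omega_c)$, where the change is non-zero. These two maps differ by the local diffeomorphism $(s,\omega)\mapsto(s\omega^2,\omega)$ and a non-vanishing real factor. The change for $q$ is therefore non-zero as well, and the Hopf theorem applies.

It remains to show that $T-s_cD$ is generically invertible. If it is singular, then $\det(Z-J)=0$ at a point with $z_j=iy$ for some $j$ and some $y>0$. For fixed $y$, this determinant is a non-zero polynomial in the other $N-1$ variables, since their product has coefficient $iy-J_{jj}$. Such points form a semialgebraic set of real dimension at most $2N-3$ in $\mathbb C^N$. The map
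\[
(T,F,D,\rho,\omega)\mapsto\big(\rho d_k-\tau_k\omega^2+i\omega\phi_k\big)_{k=1}^N
\]
is a submersion on $(0,\infty)^{3N+2}$, so the preimage of that set has dimension at most $3N-1$. Its projection to the $3N$ coefficients $(T,F,D)$ has measure zero. Finally, \eqref{cutoff} and \eqref{leading} show that leading wave instabilities persist under small changes of these coefficients. With Theorem~\ref{main}, this gives the following.

\begin{theorem}\label{nonlinear}
Let $\mathbf f$ be $C^2$, with a steady state $\mathbf u^*$ whose Jacobian is stable and non-reciprocal. The positive diagonal $(T,F,D)$ which give a leading wave instability form a non-empty open set. For almost every point of this set, \eqref{diagonal} has a sequence of non-constant periodic travelling waves on the line which converge uniformly to $\mathbf u^*$. Their speeds tend to $\omega_c/\sqrt{\rho_c}$, and they have spatial periods tending to $2\pi/\sqrt{\rho_c}$.
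\end{theorem}

\subsection{Waves in specific kinetics}

Condition \eqref{two} applies directly to kinetics simulated in \cite{rkv}. Their Brusselator has $-J_{12}J_{21}=225$ and $J_{22}^2=625$, so it admits the wave instability, as they found. Their Schnakenberg kinetics have $-J_{12}J_{21}=2.2$ and $\max_jJ_{jj}^2=1.21^2$. Their FitzHugh--Nagumo kinetics have $-J_{12}J_{21}=1$ and $\max_jJ_{jj}^2=0.99^2$. At unit friction, no inertial times and self-diffusion coefficients give a wave instability in these two models. By Theorem~\ref{main}, suitable unequal frictions give one in both.

For three species, consider the one-way feedback loop
\begin{equation}
J=\begin{pmatrix}-1&0&-g\\1&-3&0\\0&1&-5\end{pmatrix},\qquad\det(\mu I-J)=(\mu+1)(\mu+3)(\mu+5)+g.
\end{equation}
A loop with decay rates $a_j>0$ is stable exactly when
\[
-a_1a_2a_3<g<(a_1+a_2)(a_1+a_3)(a_2+a_3),
\]
which here reads $-15<g<192$. Diffusion only increases the $a_j$, so in this range the parabolic system is stable for all diffusivities. The principal minors of $-J$ are positive, so any wave instability is pure.

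The matrix is non-reciprocal whenever $g\ne0$. By Theorem~\ref{main}, a diagonal system can therefore produce waves at any non-zero gain in this range, however weak and of either sign. For the reaction-telegraph system, $s_1=s_2=s_3=\sqrt{15}$ and $s_0=\sqrt{15+g}$. By Theorem~\ref{tele}, waves are possible exactly when $120<g<192$. The lower threshold agrees with the secant criterion for diagonal stability of a loop \cite{arcak}.

As a concrete case, take $g=-1$, so that all interactions between species are cooperative. With $x=\mu+3$, the characteristic polynomial is $x^3-4x-1$. Its signs alternate at $x=-2,-1,0,3$, so $J$ has three real negative eigenvalues. For $D=\diag(5,3,1)$, the matrix $J-D$ is $-6I$ plus a cyclic permutation matrix, and has the eigenvalues $(-13\pm i\sqrt3)/2$. By \eqref{h}, the system \eqref{zh} has a pure wave instability for every $\tau>26/3$.

\subsection{The role of cross-diffusion}\label{seccross}

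Cross-diffusion removes the obstruction \eqref{rec}. Let $F=I$ and $T=\tau I$, with any $\tau>0$ for which the uniform mode is stable. Allow any real $D$ with distinct positive eigenvalues. Diagonalizing $D$ leaves $T$ and $F$ unchanged, so the system is feasible by \eqref{cutoff}. If $J$ is a multiple of $I$, then $J-\rho D$ has real negative eigenvalues and there is no instability.

Otherwise $J$ has a real invariant plane on which it is not a multiple of the identity. This plane comes from a complex pair, two distinct real eigenvalues, or a Jordan chain. As in \cite{vck}, we work within that block. In a suitable basis, $J$ is block upper triangular, and its leading $2\times2$ block has $J_{21}=1$. By (M2), there is a diagonal $D_0$ near $I$, with distinct entries, such that $J-\rho D_0$ is stable for all $\rho\ge0$. Put $D=D_0+\alpha\,\mathbf e_1\mathbf e_2^{\mathsf T}$ with $\alpha>0$.

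The added term leaves the trace of the leading block of $J-\rho D_0$ unchanged, and increases its determinant by $\alpha\rho$. Thus $J-\rho D$ is stable for all $\rho$, and $P$ has no real root $\lambda\ge0$. At $\rho=1$ and for large $\alpha$, the eigenvalues of this block have a fixed real part and arbitrarily large imaginary parts. Hence $h_\tau>0$ there, which proves the following.

\begin{theorem}\label{crossthm}
Let $F=I$ and $T=\tau I$, and let the uniform mode be stable. Some $D$ with distinct positive eigenvalues gives a wave instability if and only if $J$ is not a multiple of the identity. The instability can be made pure.
\end{theorem}

The corresponding parabolic result \cite[Theorem 1]{vck} requires $N\ge3$ and a condition on the Jordan form of $J$. An arbitrarily small inertia removes both requirements.

\section{Discussion}\label{secdisc}

The conditions of \cite{rkv} decide whether one fully specified two-species system is unstable, and the Routh--Hurwitz test remains the tool for that question. We have eliminated the transport coefficients and the wavenumber, and obtained conditions on the kinetics alone for any number of species. The two instabilities turn out to depend on different features of the reaction network. The Turing instability needs a negative principal minor of $-J$, and so an unstable subsystem. The wave instability needs only a failure of reciprocity, and can occur when every subsystem is strongly stable.

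The mechanism is related to flutter under non-conservative forces \cite{kirillov}. In a given spatial mode, species $j$ behaves as a damped oscillator with stiffness $\rho d_j-J_{jj}$. Changing $\rho$ retunes these oscillators, and a non-reciprocal coupling can feed energy into them near resonance. Sufficient conditions for robust stability of such second-order systems are surveyed in \cite{kushel}. The additional constraint in pattern formation is that the same oscillators must be stable at $\rho=0$. Steps 3 and 4 of Sec.~\ref{secwave} show that this constraint can always be met.

The results also bear on the choice of model. Equation \eqref{zh} can destabilize a cooperative loop for which both the parabolic and reaction-telegraph systems have no growing mode. A wave predicted by \eqref{zh} may therefore depend on how inertia was introduced. The inertial times in our constructions can also be large, and we have imposed no physical bounds on them.

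Several questions remain open. When \eqref{node} fails and $-J$ has a negative principal minor, we obtain a leading wave instability, but do not know whether Turing bands at shorter wavelengths can always be avoided. For $N\ge3$, we have not classified foci at unit friction, or reaction-telegraph systems with self-activation. Theorem~\ref{nonlinear} gives the existence of travelling waves but not their stability, which will depend on the nonlinear terms.

\section{Conclusions}\label{secconc}

For stable kinetics with any number of species, each with its own inertia, friction and diffusivity, we have shown the following.
\begin{itemize}
\item A wave instability is possible exactly when two species act on each other with opposite signs, or some feedback loop has unequal gains in its two directions.
\item In that case the coefficients can be chosen so that the first unstable band is oscillatory and the nonlinear system has small periodic travelling waves.
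\item At a non-reciprocal node, unit friction, equal inertial times and nearly equal diffusivities suffice.
\end{itemize}
Changing the transport law changes the classification.
\begin{itemize}
\item Two species with unit friction admit waves exactly when $0<-J_{12}J_{21}<\max(J_{11}^2,J_{22}^2)$.
\item Reaction-telegraph systems with $\tau_jJ_{jj}<1$ need at least three species for waves. Without self-activation, they admit waves exactly when $\det(Z-J)$ has a zero with every $\re z_j>0$.
\item With cross-diffusion, only multiples of the identity are excluded.
\end{itemize}

\end{document}
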